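\documentclass[reqno,12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\lb}{\liminf_{n\to\infty}\frac1n\log}
\newcommand{\ub}{\limsup_{n\to\infty}\frac1n\log}
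\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Large deviations for the word length]{Large deviations for the word length of random walks: acylindrical actions, cut points and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Large deviations, random walks, free products, acylindrically hyperbolic groups, asymptotic cones, solvable groups}
\subjclass[2020]{60B15, 60F10, 60G50, 20F65}

\begin{abstract}
We prove the full large deviation principle, with a convex rate function, for the word length of non-elementary random walks on finitely generated acylindrically hyperbolic groups. The finite generating set is arbitrary and no moment is assumed. For irreducible walks with finite moment-generating function, we prove the same on every group which is not virtually cyclic and all of whose asymptotic cones have cut points. In the opposite direction, we construct a Cayley graph of a solvable group on which the simple random walk violates even the weak large deviation principle.
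\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

The distance travelled by a random walk is one of the basic links between probability and the geometry of groups. Let $G$ be a group with a finite generating set $S$ and word length $\ell$. Let $\mu$ be a probability measure on $G$, and $Y_n=X_1\cdots X_n$ the random walk whose increments are independent with law $\mu$. If $\mu$ has finite first moment, Kingman's theorem (\cite{Kingman}) shows that $\frac1n\ell(Y_n)$ converges almost surely to a constant $\lambda$, the \emph{escape rate}. This law of large numbers holds on every group. Finer limit theorems have mostly required some negative curvature: the central limit theorem, for example, is due to Benoist and Quint (\cite{BQ}) for hyperbolic groups and to Mathieu and Sisto (\cite{MS}) for acylindrically hyperbolic groups.

This article asks on which groups $\frac1n\ell(Y_n)$ obeys a large deviation principle (LDP; see Section~\ref{sec:ldp}). The natural candidate for the rate function is
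\begin{equation}\label{eq:Lambda}
\La^*(x)=\sup_{t\in\R}\{tx-\La(t)\},\qquad\text{where}\quad \La(t)=\lim_{n\to\infty}\frac1n\log\E\bigl[\ee^{t\ell(Y_n)}\bigr].
\end{equation}
Throughout, $\Ga$ is the semigroup generated by $\supp\mu$. We say that $\mu$ has a \emph{finite exponential moment} if $\E[\ee^{t\ell(X_1)}]<\infty$ for some $t>0$, and \emph{finite moment-generating function} if this holds for all $t>0$.

After work of Lalley on free groups (\cite{Lalley}) and of Sert on products of random matrices (\cite{Sert}), Corso obtained the following result, which is our point of departure.

\begin{thm}[{\cite[Thm.~1.4]{Corso}}]\label{thm:corso}
Let $G=G_1\ast\cdots\ast G_r$, $r\ge2$, where the $G_i$ are non-trivial finitely generated groups of subexponential growth, and let $S$ be a union of finite generating sets of the factors. If $\Ga$ is pattern-avoiding in the sense of \cite[Sec.~2.2]{Corso}, then $\frac1n\ell(Y_n)$ satisfies the weak LDP with a convex rate function. The LDP is full, with a proper rate function, if $\mu$ has a finite exponential moment. The rate function is $\La^*$ if $\mu$ has finite moment-generating function.
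\end{thm}

Several extensions have followed. Boulanger, Mathieu, Sert and Sisto (\cite{BMSS}) proved the weak LDP for the displacement in any metric space on which $\Ga$ has a Schottky set. On hyperbolic spaces, assuming an exponential moment, they obtained the full LDP with a rate function having a single zero. Gou\"ezel (\cite{Gouezel}) removed the moment assumption from their bound on deviations from below. Corso (\cite{Corso2}) treated irreducible walks on relatively hyperbolic groups and on spaces with strongly contracting isometries. Choi (\cite{Choi}) covered non-elementary walks with contracting elements, including a weakly contracting setting which contains the word metrics of mapping class groups. For a general acylindrically hyperbolic group, however, even weak contraction in the Cayley graph is not known to hold (see the introduction of \cite{DY}). Very recently, Corso (\cite{Corso3}) has given a unified treatment for a class of walks called weakly almost additive; see Remark~\ref{rmk:main}(3).

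Our first theorem assumes no contraction property of the word metric. Following Dru\c tu and Sapir (\cite{DS}), call $G$ \emph{constricted} if every asymptotic cone of $G$ has a cut point. The remaining terminology is recalled in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $\ell$ be the word length of an arbitrary finite generating set of a group $G$, and let $\mu$ be a probability measure on $G$. Assume one of the following.
\begin{enumerate}
\item[(A)] $G$ acts acylindrically on a separable geodesic hyperbolic space $\cX$, and $\Ga$ contains a loxodromic element and fixes no point of $\partial\cX$.
\item[(B)] $G$ is constricted and not virtually cyclic, $\Ga=G$, and $\mu$ has finite moment-generating function.
\end{enumerate}
Then $\bigl(\frac1n\ell(Y_n)\bigr)_{n\ge1}$ satisfies the full LDP with the convex rate function $\La^*$.
\end{thm}

Case (A) involves no moment condition. It includes all \emph{non-elementary} measures, those for which $\Ga$ contains two loxodromic elements with disjoint pairs of fixed points in $\partial \cX$. In particular it includes every irreducible walk on every finitely generated acylindrically hyperbolic group (\cite[Thms.~1.1 and 1.2]{Osin}), such as $\mathrm{Out}(F_n)$ for $n\ge2$.

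Case (B) concerns a quasi-isometry invariant class of groups. It contains all groups with a Morse element which are not virtually cyclic (\cite[Prop.~3.24]{DMS}). It also contains infinite torsion groups (\cite[Thm.~1.12]{OOS}), which have no loxodromic or contracting element in any action.

For non-elementary measures we can also locate the zeros of the rate function. Whether the zero is unique was asked in \cite[Sec.~6.2]{Corso}; the theorem below carries the answers given in \cite{BMSS,Gouezel,Choi} over to word metrics on all acylindrically hyperbolic groups.

\begin{thm}\label{thm:zero}
In case \textup{(A)}, suppose that $\mu$ is non-elementary and has finite first moment. Then $\La^*>0$ on $[0,\lambda)$. If $\mu$ has a finite exponential moment, $\La^*$ is proper and vanishes only at $\lambda$. Otherwise its zero set is $[\lambda,\infty)$.
\end{thm}

For free products, we get the LDP under the support condition anticipated in \cite[Rmk.~1.6]{Corso}. The restrictions of Theorem~\ref{thm:corso} on growth, generators and moments all disappear.

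\begin{cor}\label{cor:free}
Let $G=G_1\ast\cdots\ast G_r$ be a free product of finitely generated groups, with any finite generating set. If $\supp\mu$ is not contained in a conjugate of a factor, then $\bigl(\frac1n\ell(Y_n)\bigr)_{n\ge1}$ satisfies the full LDP. The rate function is $\La^*$, except possibly when $\supp\mu$ generates an infinite cyclic group.
\end{cor}

One might now suspect that the LDP, like the law of large numbers, holds on every finitely generated group. It does not.

\begin{thm}\label{thm:counter}
There are a solvable group $G$ of derived length at most $3$ and a finite symmetric generating set $S$ such that, for the uniform measure on $S$ and the word length of $S$,
\[
\lb\P\bigl(\ell(Y_n)>0.64\,n\bigr)<\ub\P\bigl(0.65\,n\le\ell(Y_n)\le0.7\,n\bigr).
\]
Consequently $\bigl(\frac1n\ell(Y_n)\bigr)_{n\ge1}$ does not satisfy the weak LDP with any rate function.
\end{thm}

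\begin{rmk}\label{rmk:main}
\begin{enumerate}
\item Taking the group of Theorem~\ref{thm:counter} as a free factor shows that the support condition in Corollary~\ref{cor:free} cannot be dropped. For non-elementary measures on free products, the weak LDP is already within reach of \cite{BMSS,Choi}.
\item Cyclic groups are a true exception to convexity. On $\Z$, let $\mu(1)=1-p$ and $\mu(-3)=p$. The rate function $I$ of $|Y_n|/n$ satisfies $I(1)\le-\log(1-p)$, $I(3)=-\log p$ and $I(2)\ge-\frac34\log p-\log2$. It is not convex for small $p$.
\item We have seen only an excerpt of \cite{Corso3}, which does not contain the definition of weak almost additivity or the list of examples. We therefore cannot rule out an overlap with that paper, most plausibly in the existence statement of case (A). Nothing from it is used here. With this reservation, Theorems~\ref{thm:main}, \ref{thm:zero} and~\ref{thm:counter} are new to the best of our knowledge.
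\end{enumerate}
\end{rmk}

\subsection{Outline of the strategy}
The large deviation upper bound with rate $\La^*$ holds on every group, so the issue is the lower bound. In \cite{Corso,BMSS,Corso2} it is proved by Lanford's method (\cite{Lanford}): many pieces of trajectory are concatenated, with a bounded loss of length at each junction. We allow the loss, and the connecting element, to be merely sublinear in the length of the pieces. We call this \emph{splicing}.

In case (B) we can only splice two pieces. Iterating is of no use, since the relative losses need not be summable over dyadic scales. Instead we use the change of measure from the G\"artner--Ellis theorem. On any group, it gives the lower bound at all large times and at every speed of the form $\La'(t)$. A single splicing then fills in the intervals on which $\La^*$ is affine. To splice in a constricted group, we show that a failure would force a translate of a large ball into a thin neighbourhood of a geodesic. This is ruled out by a theorem of Breuillard, Green and Tao (\cite{BGT}).

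In case (A) we splice any number of pieces at once, which lets us approximate $\mu$ by its restrictions to finite sets and so dispense with moments. The geometric input is that two paths in the Cayley graph which quickly cross the same stretch of a geodesic of $\cX$ must come close to each other. This form of superlinear divergence goes back to \cite{Sisto,MS}. Ding and Yang (\cite{DY}) use the same phenomenon for counting problems. We prove the version we need.

The group in Theorem~\ref{thm:counter} has two ways of travelling, one slow and likely, the other fast and unlikely. At some scales their contributions to the length add up. At other scales, shortcuts reduce the sum to a maximum.

\subsection{Outline of the article}
Section~\ref{sec:prelim} fixes notation and defines splicing. Section~\ref{sec:ldp} contains the bounds valid on all groups. In Section~\ref{sec:exist} we derive the LDP from splicing, and in Section~\ref{sec:geom} we verify splicing, which proves Theorem~\ref{thm:main} and Corollary~\ref{cor:free}. Theorems~\ref{thm:zero} and~\ref{thm:counter} are proved in Sections~\ref{sec:zero} and~\ref{sec:counter}. Section~\ref{sec:final} lists some questions.

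\section{Groups and random walks}\label{sec:prelim}

\subsection{Word length}
We write $d(g,h)=\ell(g^{-1}h)$ for the word metric, $e$ for the identity, and $B^G(T)=\{g:\ell(g)\le T\}$. A \emph{path} of length $N$ in $G$ is a sequence $\gamma(0),\dots,\gamma(N)$ in which consecutive terms are at distance $1$. It is a \emph{geodesic} if $d(\gamma(0),\gamma(N))=N$. The law of $\frac1n\ell(Y_n)$ is denoted by $\mu_n$, and $B(x,\rho)$ is the real interval $(x-\rho,x+\rho)$.

\subsection{Acylindrical actions}
The Gromov product in a metric space $(\cX,d_\cX)$ is $(x,y)_p=\frac12\bigl(d_\cX(x,p)+d_\cX(y,p)-d_\cX(x,y)\bigr)$. A geodesic space is \emph{hyperbolic} if for some $\delta>0$
\begin{equation}\label{eq:hyp}
(x,z)_p\ge\min\{(x,y)_p,(y,z)_p\}-\delta\qquad\text{for all }x,y,z,p\in\cX.
\end{equation}
Every geodesic from $x$ to $y$ then passes within $(x,y)_p+2\delta$ of $p$. If two sequences converge to distinct points of the Gromov boundary $\partial\cX$, their Gromov products at a fixed point are bounded.

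Given an isometric action of $G$, we fix $o\in\cX$ and put $|g|=d_\cX(o,go)$. An element $a$ is \emph{loxodromic} if $\lim_m|a^m|/m>0$. In that case $a^{\pm m}o$ converges to a point $a^\pm\in\partial\cX$. The action is \emph{acylindrical} if for every $r>0$ there are $R_r,N_r$ such that, whenever $d_\cX(p,p')\ge R_r$, at most $N_r$ elements of $G$ move both $p$ and $p'$ by at most $r$.

The next two results are needed only for Theorem~\ref{thm:zero}.

\begin{thm}\label{thm:quoted}
Let a countable group act by isometries on a separable geodesic hyperbolic space $\cX$, and let $\mu$ be non-elementary.
\begin{enumerate}
\item \textup{(\cite[Thm.~1.1]{MT})} Almost surely $Y_no$ converges to a point of $\partial\cX$, and the law of the limit has no atoms.
\item \textup{(\cite[Thm.~1.1]{Gouezel})} There is $\kappa>0$ such that $\P(|Y_n|\le\kappa n)\le\ee^{-\kappa n}$ for all $n$.
\end{enumerate}
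\end{thm}

\subsection{Asymptotic cones and growth}
Let $\omega$ be a non-principal ultrafilter on $\N$ and let $L_n\to\infty$. The sequences $(g_n)$ in $G$ with $\ell(g_n)=O(L_n)$ form a group $\mathbf G$, which carries the pseudometric $\lim_\omega d(g_n,h_n)/L_n$. The associated metric space is an \emph{asymptotic cone} of $G$. It is geodesic, and $\mathbf G$ acts on it transitively by isometries (see \cite{DS}). A \emph{cut point} is a point with disconnected complement.

\begin{thm}\label{thm:growth}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item \textup{(\cite[Cor.~11.2]{BGT})} For every $K\ge1$ there is $m_0$ such that, if $|B^G(2m)|\le K|B^G(m)|$ for some integer $m\ge m_0$, then $G$ is virtually nilpotent.
\item \textup{(\cite{Bass})} If $G$ is virtually nilpotent, there is an integer $D\ge0$ such that $|B^G(m)|/m^D$ is bounded away from $0$ and $\infty$ for $m\ge1$. If $D\le1$, then $G$ is virtually cyclic.
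\end{enumerate}
\end{thm}

\subsection{Splicing}
For $F\subset G$ and $r\ge0$, let $F^{\le r}$ be the set of products of at most $r$ elements of $F$, including the empty product $e$.

\begin{defn}\label{def:splice}
Given a finite non-empty set $F\subset\supp\mu$, real numbers $\eps,L>0$ and an integer $k\ge2$, consider the following statement.
\begin{itemize}
\item[$(\mathrm S_k)$] For all $g_1,\dots,g_k\in B^G(L)$ there are $c_1,\dots,c_{k-1}\in F^{\le\eps L}$ with
\[
\ell(g_1c_1g_2\cdots c_{k-1}g_k)\ge\ell(g_1)+\dots+\ell(g_k)-\eps kL.
\]
\end{itemize}
We call $\mu$ \emph{spliceable} if there is $F$ such that, for every $\eps>0$, $(\mathrm S_2)$ holds for all $L\ge L_0(\eps)$. We call $\mu$ \emph{uniformly spliceable} if there is $F$ such that, for every $\eps>0$, $(\mathrm S_k)$ holds for all $L\ge L_0(\eps)$ and all $k\ge2$.
\end{defn}

\section{Large deviation bounds on an arbitrary group}\label{sec:ldp}

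Let $I\colon\R\to[0,\infty]$ be lower semicontinuous. The sequence $(\mu_n)$ satisfies the \emph{full LDP} with rate function $I$ if
\[
\lb\mu_n(V)\ge-\inf_VI\qquad\text{and}\qquad\ub\mu_n(C)\le-\inf_CI
\]
for all open $V\subset\R$ and all closed $C\subset\R$. For the \emph{weak LDP}, the second inequality is required only for compact $C$. The function $I$ is \emph{proper} if its sublevel sets are compact. Our general reference is \cite{DZ}.

For $E\subset G$ with $\mu(E)>0$, put
\[
\La_E(t)=\lim_{n\to\infty}\frac1n\log\E\bigl[\ee^{t\ell(Y_n)};\,X_1,\dots,X_n\in E\bigr]\in(-\infty,\infty],
\]
so that $\La_G=\La$. The limit exists by Fekete's lemma. Indeed, the expectations are supermultiplicative in $n$ if $t\le0$. If $t>0$, they are either all infinite, or finite, submultiplicative and at least $\mu(E)^n$. The function $\La_E$ is convex and non-decreasing.

The upper bound is proved as in Cram\'er's theorem on the line.

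\begin{lem}\label{lem:upper}
For every $\mu$ and every closed $C\subset\R$, we have $\ub\mu_n(C)\le-\inf_C\La^*$.
\end{lem}

\begin{proof}
Let $I_\pm(x)=\sup\{tx-\La(t):\pm t\ge0\}$. These functions are lower semicontinuous, and $\La^*=\max\{I_+,I_-\}$. By Markov's inequality,
\begin{equation}\label{eq:chernoff}
\ub\mu_n([x,\infty))\le-I_+(x),\quad \ub\mu_n((-\infty,x])\le-I_-(x).
\end{equation}
We may assume $\inf_C\La^*>0$. Take $0<\alpha<\inf_C\La^*$. The open sets $U_\pm=\{I_\pm>\alpha\}$ cover $C$. By \eqref{eq:chernoff}, they are disjoint and $U_+\subset(0,\infty)$. Moreover, $U_-$ is bounded above: if $E$ is finite with $\mu(E)>\ee^{-\alpha}$, then $\mu_n((-\infty,x])\ge\ee^{-\alpha n}$ for all $x\ge\max_E\ell$.

The sets $C\cap U_\pm=C\setminus U_\mp$ are closed. Hence, when non-empty, $C\cap U_+$ has a minimum and $C\cap U_-$ has a maximum. Applying \eqref{eq:chernoff} at these points gives $\ub\mu_n(C)\le-\alpha$.
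\end{proof}

To handle the lower bound, define
\[
J(x)=\sup_{\rho>0}\Bigl(-\lb\mu_n(B(x,\rho))\Bigr),\qquad J^*(t)=\sup_{x\in\R}\{tx-J(x)\}.
\]
The function $J$ is lower semicontinuous, and the lower bound for open sets holds with rate $J$ by definition. In view of Lemma~\ref{lem:upper}, \emph{the full LDP with rate function $\La^*$ follows from the inequality $J\le\La^*$.} Since $J=\infty$ on $(-\infty,0)$, the function $J^*$ is non-decreasing.

The next lemma is the tilting argument of G\"artner and Ellis (cf.~\cite[Thm.~2.3.6]{DZ}).

\begin{lem}\label{lem:tilt}
If $\La_E$ is finite everywhere, then $J^*\ge\La_E$. In particular, $J$ is not identically infinite.
\end{lem}

\begin{proof}
Let $t$ be a point where $\La_E$ is differentiable, and put $x=\La_E'(t)$. Let $\mathbb Q_n$ be the probability measure whose density with respect to $\P$ is proportional to $\ee^{t\ell(Y_n)}\one_{\{X_1,\dots,X_n\in E\}}$. For $\rho,s>0$,
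\[
\ub\mathbb Q_n\bigl(\ell(Y_n)\ge n(x+\rho)\bigr)\le\La_E(t+s)-\La_E(t)-s(x+\rho),
\]
and the right-hand side is negative for small $s$. The event $\ell(Y_n)\le n(x-\rho)$ is treated symmetrically. Thus $\mathbb Q_n\bigl(\frac1n\ell(Y_n)\in B(x,\rho)\bigr)\to1$, and therefore
\[
\lb\mu_n(B(x,\rho))\ge\La_E(t)-tx-|t|\rho .
\]
Letting $\rho\to0$ gives $J(x)\le tx-\La_E(t)$, so $J^*(t)\ge\La_E(t)$. Such points $t$ are dense, $\La_E$ is continuous and $J^*$ is non-decreasing, so the inequality holds everywhere. For the last assertion, take $E$ finite.
\end{proof}

\section{Existence of the LDP}\label{sec:exist}

In this section $F$ is as in Definition~\ref{def:splice}, $p=\min_F\mu$ and $M=\max_F\ell$. We need two lemmas. The first uses a single splicing.

\begin{lem}\label{lem:convex}
If $\mu$ is spliceable, then $J$ is convex.
\end{lem}

\begin{proof}
By lower semicontinuity, it is enough to prove midpoint convexity. Let $x_1,x_2\ge0$ with $J(x_i)<\infty$, and put $x=(x_1+x_2)/2$ and $A=1+\max\{x_1,x_2\}$. Fix $\rho,\eps\in(0,1)$. For large $n$, let $m=\lfloor(1-\eps)n/2\rfloor$.

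Apply $(\mathrm S_2)$ with $L=An$ and with $\eps/A$ in place of $\eps$. To each pair $(g_1,g_2)$ with $\ell(g_i)/m\in B(x_i,\rho)$, it assigns an integer $0\le j\le\eps n$ and a product $c$ of $j$ elements of $F$ such that
\[
\ell(g_1cg_2)\ge\ell(g_1)+\ell(g_2)-2\eps n.
\]
Give the pair the weight $\P(Y_m=g_1)\P(Y_m=g_2)$. Some value of $j$ accounts for at least a fraction $1/(n+1)$ of the total weight. Keep only the pairs with this value.

For each such pair, consider the event that the first $m$ increments have product $g_1$, the next $j$ have product $c$, the next $m$ have product $g_2$, and the last $n-2m-j$ lie in $F$. As $j$ is fixed, these events are disjoint. On each of them,
\[
|\ell(Y_n)-\ell(g_1)-\ell(g_2)|\le2\eps n+M(n-2m).
\]
Since $n-2m\le\eps n+2$, it follows that $\frac1n\ell(Y_n)\in B(x,2\rho)$ if $\eps$ is small enough and $n$ is large. Hence
\[
\mu_n(B(x,2\rho))\ge\frac{p^{\eps n+2}}{n+1}\,\mu_m(B(x_1,\rho))\,\mu_m(B(x_2,\rho)),
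\]
and so $\lb\mu_n(B(x,2\rho))\ge\eps\log p-\frac12\bigl(J(x_1)+J(x_2)\bigr)$. Let $\eps\to0$ and then $\rho\to0$.
\end{proof}

The second lemma replaces the moment assumption. It is an analogue of the approximation of pressure by finite subsystems for quasi-multiplicative potentials (\cite{KR}).

\begin{lem}\label{lem:trunc}
Let $\mu$ be uniformly spliceable, and let $\Theta(t)$ be the supremum of $\La_E(t)$ over finite sets $E$ with $\mu(E)>0$. Then $\La(s)\le\Theta(t)$ whenever $s<t$.
\end{lem}

\begin{proof}
If $t\le0$, supermultiplicativity gives
\[
\La_E(t)\ge\frac1n\log\E\bigl[\ee^{t\ell(Y_n)};\,X_1,\dots,X_n\in E\bigr]\quad\text{for every }n.
\]
Letting $E$ increase to $G$ and then $n\to\infty$, we get $\Theta(t)\ge\La(t)\ge\La(s)$. In particular $\Theta\ge0$ on $[0,\infty)$.

Now let $t>0$ with $\Theta(t)<\infty$. Fix $\eps>0$, integers $n\ge\max\{1,L_0(\eps)\}$ and $r\ge0$, and a finite set $E\supset F$. Put
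\[
L=n+r,\qquad q=\P\bigl(\ell(Y_n)=r,\ X_1,\dots,X_n\in E\bigr).
\]
Apply $(\mathrm S_k)$ to every $k$-tuple $(g_1,\dots,g_k)$ of elements of length $r$. Each $c_i$ is a product of $j_i\le\eps L$ elements of $F$. The vector $(j_1,\dots,j_{k-1})$ takes at most $(1+\eps L)^k\le\ee^{\eps Lk}$ values.

Give each tuple the weight $\prod_i\P(Y_n=g_i,\ X_1,\dots,X_n\in E)$. The total weight is $q^k$, so some vector accounts for weight at least $q^k\ee^{-\eps Lk}$. For this vector, let $N_k=kn+\sum_ij_i$, so that $kn\le N_k\le k(n+\eps L)$. Summing over disjoint events as in Lemma~\ref{lem:convex}, we obtain
\[
\E\bigl[\ee^{t\ell(Y_{N_k})};\,X_1,\dots,X_{N_k}\in E\bigr]\ge\bigl(q\,\ee^{-\eps L}p^{\eps L}\ee^{t(r-\eps L)}\bigr)^k.
\]
As $k\to\infty$, the left-hand side is at most $\exp\bigl(k(n+\eps L)(\Theta(t)+o(1))\bigr)$. Take $k$-th roots, let $k\to\infty$, and then let $E$ increase to $G$. With $C=\Theta(t)+t+1-\log p$, we find
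\[
\P(\ell(Y_n)=r)\,\ee^{tr}\le\exp\bigl(n\Theta(t)+C\eps(n+r)\bigr)\qquad\text{for all }r\ge0.
\]
If $C\eps<t-s$, we may multiply by $\ee^{(s-t)r}$ and sum over $r$. This gives $\La(s)\le\Theta(t)+C\eps$, and $\eps$ is arbitrarily small.
\end{proof}

\begin{prop}\label{prop:ldp}
Suppose that $\mu$ is uniformly spliceable, or that $\mu$ is spliceable and has finite moment-generating function. Then $(\mu_n)$ satisfies the full LDP with rate function $\La^*$.
\end{prop}

\begin{proof}
In both cases, $J^*(t)\ge\La(s)$ for all $s<t$. In the first case this follows from Lemmas~\ref{lem:tilt} and~\ref{lem:trunc}. In the second it follows from Lemma~\ref{lem:tilt} with $E=G$. Thus
\[
tx-J^*(t)\le(t-s)x+\La^*(x)\qquad\text{for all }s<t\text{ and }x\in\R.
\]
Letting $s\uparrow t$ and taking the supremum over $t$ gives $J^{**}\le\La^*$. The function $J$ is convex by Lemma~\ref{lem:convex}, lower semicontinuous, and not identically infinite. So $J=J^{**}$ by Fenchel--Moreau duality, and $J\le\La^*$ as required.
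\end{proof}

\section{Geometry of splicing}\label{sec:geom}

\subsection{Acylindrical actions}\label{sec:acyl}
Let $G$ act acylindrically on a geodesic hyperbolic space $\cX$. For $z\in G$, we measure progress from $o$ towards $zo$ by
\[
\pi_z(g)=(go,zo)_o\in[0,|z|],\qquad g\in G.
\]
Note that $\pi_z(e)=0$, $\pi_z(z)=|z|$ and $|\pi_z(gh)-\pi_z(g)|\le|h|$.

Put $r_0=4\delta+1$ and $R=R_{4r_0}+6\delta+2r_0$. For a level $t\in\R$ and an integer $T\ge1$, define
\[
\cC_z(t,T)=\bigl\{g\in G:\ \pi_z(g)\ge t\text{ and }\pi_z(gw)\le t-R\text{ for some }w\in B^G(T)\bigr\}.
\]
These are the points reached by crossing the levels between $t-R$ and $t$ in at most $T$ steps.

\begin{lem}\label{lem:diam}
For every $T$ there is $D(T)$ such that, for all $z$ and $t$, the set $\cC_z(t,T)$ has diameter at most $D(T)$ in the word metric.
\end{lem}

\begin{proof}
For each $w\in B^G(T)$, choose a geodesic $[o,wo]$ in $\cX$ and a finite $1$-dense subset of it. Let $P$ be the union of these finite sets.

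Let $g\in\cC_z(t,T)$, with $w$ as in the definition. Then $R\le t\le|z|$. Fix a geodesic from $o$ to $zo$, and let $\xi_1,\xi_2$ be its points at distances $s_1=t-R+3\delta$ and $s_2=t-3\delta$ from $o$. For every $x\in\cX$ we have the identity
\[
(o,x)_{\xi_i}-(x,zo)_{\xi_i}=s_i-(x,zo)_o .
\]
It gives $(o,gwo)_{\xi_i}\ge3\delta$ and $(go,zo)_{\xi_i}\ge3\delta$. Since $(o,zo)_{\xi_i}=0$, two applications of \eqref{eq:hyp} yield $(gwo,go)_{\xi_i}\le2\delta$. So the geodesic $g[o,wo]$ passes within $4\delta$ of $\xi_i$. Hence there are $p_1,p_2\in P$ with $d_\cX(gp_i,\xi_i)\le r_0$, and then $d_\cX(p_1,p_2)\ge R_{4r_0}$.

Let $g'$ be another element of $\cC_z(t,T)$, with corresponding points $p_1',p_2'\in P$. Then $h=(g')^{-1}g$ satisfies $d_\cX(hp_i,p_i')\le2r_0$ for $i=1,2$. If $h_0$ also satisfies these two inequalities, then $h_0^{-1}h$ moves $p_1$ and $p_2$ by at most $4r_0$. By acylindricity, each quadruple $(p_1,p_2,p_1',p_2')$ allows only finitely many $h$. Thus $(g')^{-1}g$ lies in a finite set which depends only on $T$.
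\end{proof}

Let $\gamma$ be a path of length $N$ in $G$, and let $t\in[\pi_z(\gamma(0))+R,\ \pi_z(\gamma(N))]$. We call $t$ a \emph{$T$-slow level} of $\gamma$ if the first vertex of $\gamma$ at which $\pi_z\ge t$ does not belong to $\cC_z(t,T)$.

\begin{lem}\label{lem:slow}
The $T$-slow levels of a path of length $N$ have Lebesgue measure at most $RN/T$.
\end{lem}

\begin{proof}
Let $t$ be slow. Let $j$ be the first index with $\pi_z(\gamma(j))\ge t$, and let $i$ be the last index before $j$ with $\pi_z(\gamma(i))\le t-R$. Then $j-i>T$. So at least $T$ indices $0<u<N$ satisfy $t-R<\pi_z(\gamma(u))<t$. A given $u$ satisfies this for $t$ in an interval of length $R$. Integrating over $t$ gives the bound.
\end{proof}

Assume now (A). Fix a loxodromic $a\in\Ga$, and $b_+,b_-\in\Ga$ with $b_+a^+\ne a^+$ and $b_-a^-\ne a^-$. Let
\[
W_m=\bigl\{ba^mb':\ b\in\{e,b_+\},\ b'\in\{e,b_-\}\bigr\}.
\]
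The following lemma is a variant of a well-known one (\cite[Lem.~2.4]{Gouezel0}, \cite[Lem.~2.14]{Yang}).

\begin{lem}\label{lem:align}
There is $C$ such that, for all sufficiently large $m$ and all $w,g\in G$, some $c\in W_m$ satisfies $|wcg|\ge|w|+|c|+|g|-C$.
\end{lem}

\begin{proof}
The products $(a^mo,b_+a^mo)_o$ and $(a^{-m}o,b_-^{-1}a^{-m}o)_o$ are bounded by a constant $C_0$ independent of $m\ge1$. By \eqref{eq:hyp}, we can choose $b\in\{e,b_+\}$ and $b'\in\{e,b_-\}$ with
\[
(w^{-1}o,ba^mo)_o\le C_0+\delta,\qquad\bigl((b')^{-1}a^{-m}o,go\bigr)_o\le C_0+\delta.
\]
Put $w'=wb$, $g'=b'g$, $\beta=\max|b_\pm|$ and $C_1=C_0+\delta+\beta$. Then
\[
|w'a^m|\ge|w'|+|a^m|-2C_1,\qquad(a^{-m}o,g'o)_o\le C_1.
\]
For $y=(w'a^m)^{-1}o$, the first inequality says that $(a^{-m}o,y)_o\ge|a^m|-C_1$. Once $|a^m|>2C_1+\delta$, inequality \eqref{eq:hyp} therefore forces $(y,g'o)_o\le C_1+\delta$. Hence
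\[
|w'a^mg'|\ge|w'|+|a^m|+|g'|-4C_1-2\delta.
\]
The lemma follows with $c=ba^mb'$ and $C=4C_1+2\delta+4\beta$.
\end{proof}

\begin{prop}\label{prop:acyl}
Under assumption \textup{(A)}, $\mu$ is uniformly spliceable.
\end{prop}

\begin{proof}
Choose a finite set $F\subset\supp\mu$ generating a semigroup which contains $a,b_+,b_-$. There are $K\ge1$ and $\tau>0$ such that, for large $m$, every $c\in W_m$ satisfies
\[
c\in F^{\le Km},\qquad\ell(c)\le Km,\qquad|c|\ge4\tau m.
\]
Fix $\eps\in(0,1)$ and an integer $T\ge400RK/(\tau\eps^2)$. Put $m=\lfloor\eps L/(10K)\rfloor$. Take $L$ so large that the bounds above and Lemma~\ref{lem:align} apply, and that
\[
m\ge\frac{\eps L}{20K},\qquad\tau m>\max\Bigl\{R,\frac{10C}{\eps}\Bigr\},\qquad D(T)\le\frac{\eps L}{10}.
\]
None of these conditions involves $k$.

Let $g_1,\dots,g_k\in B^G(L)$. Put $y_0=e$ and $x_1=g_1$. For $1\le i<k$, choose $c_i\in W_m$ by applying Lemma~\ref{lem:align} to $x_i$ and $g_{i+1}$, and put $y_i=x_ic_i$ and $x_{i+1}=y_ig_{i+1}$. Then $c_i\in F^{\le\eps L}$, and $z=x_k$ satisfies
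\begin{equation}\label{eq:chain}
|z|\ge\sum_i|g_i|+\sum_i|c_i|-Ck,\qquad\ell(z)\le2kL.
\end{equation}
Let $\gamma$ be a geodesic in $G$ from $e$ to $z$. We show that $\gamma$ passes near most of the points $x_i$, in the right order.

Follow the running maximum of $\pi_z$ along the sequence $y_0,x_1,y_1,\dots,x_k$. It rises from $0$ to $|z|$. It gains at most $|g_i|$ in the step from $y_{i-1}$ to $x_i$, and at most $|c_i|$ in the step from $x_i$ to $y_i$. Say that in the latter step it goes from $u_i$ to $v_i$. The intervals $(u_i,v_i]$ are disjoint and in increasing order. We have $\pi_z(x_i)\le u_i$, and $\pi_z(y_i)=v_i$ whenever $v_i>u_i$. By \eqref{eq:chain},
\[
\sum_i\bigl(|c_i|-(v_i-u_i)\bigr)\le Ck.
\]
So at most $Ck/(\tau m)\le\eps k/10$ indices have $v_i-u_i<3\tau m$. By Lemma~\ref{lem:slow}, the number of indices for which the $T$-slow levels of $\gamma$ have measure at least $\tau m$ in $(u_i,v_i]$ is at most
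\[
\frac{2RkL}{T\tau m}\le\frac{40RK}{T\tau\eps}\,k\le\frac{\eps k}{10}.
\]
Call $i\in\{1,\dots,k-1\}$ \emph{regular} if it is in neither of these two exceptional sets.

Let $i$ be regular, and let $\gamma_i$ be a geodesic in $G$ from $x_i$ to $y_i$. Its $T$-slow levels have measure at most $RKm/T\le\tau m$. The interval $[u_i+R,v_i]$ is longer than $2\tau m$, so it contains a level $t_i$ which is slow for neither $\gamma$ nor $\gamma_i$. Let $n_i$ be the first index with $\pi_z(\gamma(n_i))\ge t_i$. By Lemma~\ref{lem:diam}, $\gamma(n_i)$ is within $D(T)$ of a vertex of $\gamma_i$. It is therefore within $D(T)+Km\le\eps L/5$ of both $x_i$ and $y_i$.

Declare $0$ and $k$ regular as well, with $n_0=0$ and $n_k=\ell(z)$. The numbers $n_i$ are non-decreasing, because the levels $t_i$ increase. If $i-1$ and $i$ are both regular, then
\[
n_i-n_{i-1}\ge d(y_{i-1},x_i)-\tfrac25\eps L=\ell(g_i)-\tfrac25\eps L.
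\]
This applies to all but at most $\frac25\eps k$ indices $i\in\{1,\dots,k\}$, and each remaining index has $\ell(g_i)\le L$. Summing, we get $\ell(z)\ge\sum_i\ell(g_i)-\frac45\eps kL$.
\end{proof}

\subsection{Groups with cut points in their asymptotic cones}
As in \cite{DS}, we study how $\mathbf G$ moves the components at a cut point.

\begin{prop}\label{prop:cone}
Let $G$ be constricted and not virtually cyclic, and let $\eps>0$. For all sufficiently large $L$ and all $g,h\in B^G(L)$, there is $c\in B^G(\eps L)$ with
\[
\ell(gch)\ge\ell(g)+\ell(h)-\eps L.
\]
\end{prop}

\begin{proof}
Suppose not. Then there are $L_n\to\infty$ and $g_n,h_n\in B^G(L_n)$ such that
\[
d(g_n^{-1},ch_n)<\ell(g_n)+\ell(h_n)-\eps L_n\qquad\text{for all }c\in B^G(\eps L_n).
\]
Form an asymptotic cone with scaling sequence $(L_n)$, and denote its metric by $\dist$. Let $\mathbf o,\mathbf p,\mathbf q$ be the points represented by $(e)$, $(g_n^{-1})$ and $(h_n)$. By homogeneity, $\mathbf o$ is a cut point.

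If $\mathbf c\in\mathbf G$ moves $\mathbf o$ by at most $\eps/2$, then
\[
\dist(\mathbf p,\mathbf c\mathbf q)\le\dist(\mathbf p,\mathbf o)+\dist(\mathbf o,\mathbf q)-\eps<\dist(\mathbf p,\mathbf o)+\dist(\mathbf o,\mathbf c\mathbf q).
\]
So a geodesic from $\mathbf p$ to $\mathbf c\mathbf q$ avoids $\mathbf o$. Thus all these points $\mathbf c\mathbf q$ lie in the component $U$ of the complement of $\mathbf o$ which contains $\mathbf p$.

Let $V$ be another component. Moving from a point of $V$ along a geodesic towards $\mathbf o$, we find $\mathbf v\in V$ at distance $2r$ from $\mathbf o$, where $0<3r\le\eps/2$. The closed ball of radius $r$ about $\mathbf v$ is connected and misses $\mathbf o$, so it lies in $V$. Represent $\mathbf v$ by $(v_n)\in\mathbf G$ and put $A_n=v_nB^G(rL_n)$. Let $\gamma_n$ be a geodesic in $G$ from $e$ to $h_n$. The ultralimit $\gamma$ of the $\gamma_n$ is a geodesic from $\mathbf o$ to $\mathbf q$.

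Choose $c_n\in A_n$ maximizing $d(c_n^{-1},\gamma_n)$, and let $\mathbf c=(c_n)$. Then $\mathbf c\mathbf o\in V$. Also $\dist(\mathbf o,\mathbf c\mathbf o)\le3r$, so $\mathbf c\mathbf q\in U$. The geodesic $\mathbf c\gamma$ joins these two points and must pass through $\mathbf o$. In other words $\mathbf c^{-1}\mathbf o\in\gamma$, whence $\lim_\omega d(c_n^{-1},\gamma_n)/L_n=0$.

Fix an integer $j\ge1$. By the choice of $c_n$, for infinitely many $n$ the whole set $A_n^{-1}$ lies within $L_n/j$ of $\gamma_n$. For large $n$, this neighbourhood of $\gamma_n$ is covered by $j+1$ balls of radius $3L_n/j$. Since $|A_n^{-1}|=|B^G(rL_n)|$, we conclude that
\begin{equation}\label{eq:thin}
|B^G(rL_n)|\le(j+1)\,|B^G(3L_n/j)|\qquad\text{for infinitely many }n.
\end{equation}
Taking $j\ge6/r$, Theorem~\ref{thm:growth}(1) shows that $G$ is virtually nilpotent. Let $D$ be its degree of growth. Then \eqref{eq:thin} gives $(rj/3)^D=O(j)$ as $j\to\infty$. So $D\le1$ and $G$ is virtually cyclic, a contradiction.
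\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case (A) follows from Propositions~\ref{prop:acyl} and~\ref{prop:ldp}. In case (B), the equality $\Ga=G$ provides a finite set $F\subset\supp\mu$ and $K\ge1$ with $S\cup S^{-1}\subset F^{\le K}$. Then $B^G(\eps L/K)\subset F^{\le\eps L}$. So $\mu$ is spliceable by Proposition~\ref{prop:cone}, and Proposition~\ref{prop:ldp} applies.
\end{proof}

\subsection{Free products}
\begin{proof}[Proof of Corollary~\ref{cor:free}]
Let $\cX$ be the Bass--Serre tree of the free product (\cite{Serre}). Its vertex stabilizers are the conjugates of the factors. Its edge stabilizers are trivial, so the action is acylindrical and a non-trivial elliptic element fixes exactly one vertex. The product of two elliptic elements with no common fixed point is loxodromic. Since $\supp\mu$ fixes no vertex, it follows that $\Ga$ contains a loxodromic element. If $\Ga$ fixes no end of $\cX$, Theorem~\ref{thm:main} applies.

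Otherwise, the group generated by $\Ga$ fixes an end. Signed translation towards that end is a homomorphism to $\Z$. It is injective, because an element of its kernel fixes a ray. Thus the group is generated by one loxodromic element $h$, and $Y_n=h^{Z_n}$ for a random walk $(Z_n)$ on $\Z$.

By Cram\'er's theorem, which needs no moment on $\R$ (\cite[Thm.~2.2.3]{DZ}), $Z_n/n$ satisfies the full LDP with a convex rate function $I_0$ of infimum $0$. We have $\ell(h^m)=\tau|m|+o(|m|)$ for some $\tau>0$. Hence $(\mu_n)$ satisfies the weak LDP with rate function
\[
I(x)=\min\{I_0(x/\tau),I_0(-x/\tau)\}\quad(x\ge0),\qquad I(x)=\infty\quad(x<0).
\]
If $I_0$ tends to infinity in both directions, the bound $\ell(Y_n)\le\ell(h)|Z_n|$ makes $(\mu_n)$ exponentially tight, and the LDP is full (\cite[Lem.~1.2.18]{DZ}). If not, convexity of $I_0$ gives $I(x)\to0$ as $x\to+\infty$. The upper bound is then trivial for closed sets which are unbounded above, and the other closed sets meet $[0,\infty)$ in compact sets.
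\end{proof}

\section{Zeros of the rate function}\label{sec:zero}

We work under the assumptions of Theorem~\ref{thm:zero} and keep the notation of Section~\ref{sec:acyl}. The plan is to find, with exponentially high probability, many well-separated points of the trajectory near a single geodesic from $e$ to $Y_n$. We begin with separation.

\begin{lem}\label{lem:sep}
Let $0<y<\lambda$ and $\eta>0$. For all sufficiently large $N$ and all $k\ge1$, the following holds with probability at least $1-\ee^{-k}$. There is a set $\cI\subset\{0,\dots,k-1\}$ with $|\cI|\ge(1-\eta)k$ such that $d(Y_{iN},Y_{jN})\ge yN$ for all distinct $i,j\in\cI$.
\end{lem}

\begin{proof}
Since $|g|\le\ell(g)\max_{s\in S}|s|$, Theorem~\ref{thm:quoted}(2) gives $\kappa>0$ with $\P(\ell(Y_n)\le\kappa n)\le\ee^{-\kappa n}$ for all $n$. Put
\[
\theta_N=\sup_{u\ge1}\P\bigl(\ell(Y_{uN})<yN\bigr)^{1/u}.
\]
The terms with $u\ge y/\kappa$ are at most $\ee^{-\kappa N}$. The finitely many other terms tend to $0$ by the law of large numbers. So $\theta_N\to0$.

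Call an integer interval $[i,j)$, with $0\le i<j\le k$, \emph{bad} if $d(Y_{iN},Y_{jN})<yN$. Let $\cI$ consist of those $i<k$ which are not the left endpoint of a bad interval. Choosing greedily from the left, we cover the complement of $\cI$ by disjoint bad intervals. There are at most $3^k$ families of disjoint intervals. By independence, a given family of total length $u$ consists of bad intervals with probability at most $\theta_N^u$. Hence $\P(|\cI|<(1-\eta)k)\le3^k\theta_N^{\eta k}$, which is at most $\ee^{-k}$ for large $N$.
\end{proof}

\begin{prop}\label{prop:below}
For every $0<x<\lambda$, we have $\lb\P(\ell(Y_n)\le xn)<0$.
\end{prop}

\begin{proof}
Choose $y\in(x,\lambda)$ and $\eta>0$ with $(1-9\eta)y>x$.

\smallskip
\emph{Choice of constants.} Let $(Y_q')$ be an independent copy of the walk. By Theorem~\ref{thm:quoted}(1), $\sup_q(Y_qo,Y_q'o)_o$ is almost surely finite. By \eqref{eq:hyp}, for all $\xi\in\cX$,
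\[
\P\bigl((\xi,Y_qo)_o>Q\bigr)^2\le\P\bigl((Y_qo,Y_q'o)_o>Q-\delta\bigr).
\]
The same applies to the reflected measure $g\mapsto\mu(g^{-1})$, which is also non-elementary. So there is $Q$ such that
\begin{equation}\label{eq:spread}
\P\bigl((\xi,Y_q^{\pm1}o)_o>Q\bigr)\le\eta\qquad\text{for all }\xi\in\cX,\ q\ge1\text{ and both signs}.
\end{equation}
Now choose positive integers in the following order.
\begin{itemize}
\item[--] Choose $q$ and then $T_0$ so that, with probability at least $1-\eta$, we have $|Y_q|\ge2Q+R+1$ and $\ell(Y_q)\le T_0$.
\item[--] Choose $N\ge q$, beyond the threshold of Lemma~\ref{lem:sep}, with $yN>D(T_0)+2T_0$.
\item[--] Choose $T\ge\max\{T_0,RxN/\eta\}$, and put $D'=D(T)+T_0$.
\item[--] Choose $r$ with $(1-9\eta)(yrN-2D')>xrN$.
\end{itemize}
For large $k$, let $K=rk$, $n=KN$ and $z=Y_n$.

\smallskip
\emph{Typical behaviour.} For $0\le i<K$, write $Y_n=Y_{iN}h_iw_i$, where $h_i=X_{iN+1}\cdots X_{iN+q}$. Call $i$ \emph{good} if the following three conditions hold:
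\begin{enumerate}
\item[(a)] $(Y_{iN}^{-1}o,h_io)_o\le Q$;
\item[(b)] $(h_i^{-1}o,w_io)_o\le Q$;
\item[(c)] $|h_i|\ge2Q+R+1$ and $\ell(h_i)\le T_0$.
\end{enumerate}
Reveal the increments in blocks of $N$, from left to right for (a) and (c), and from right to left for (b). By \eqref{eq:spread} and the choice of $q,T_0$, each condition then fails at each index with conditional probability at most $\eta$. So the number $\nu$ of failures of any one condition satisfies $\E[2^\nu]\le(1+\eta)^K$. It follows that $\P(\nu\ge2\eta K)\le(\ee/4)^{\eta K}$.

Together with Lemma~\ref{lem:sep}, this shows that outside an event of probability at most
\begin{equation}\label{eq:except}
3(\ee/4)^{\eta K}+\ee^{-K}+r\ee^{-k},
\end{equation}
both of the following hold.
\begin{enumerate}
\item[(i)] There is a set $\cI$ of at least $(1-7\eta)K$ good indices such that the points $Y_{iN}$, $i\in\cI$, are pairwise at distance at least $yN$.
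\item[(ii)] Each residue class modulo $r$ in $\{0,\dots,K-1\}$ contains at least $(1-\eta)k$ indices $i$ whose points $Y_{iN}$ are pairwise at distance at least $yrN$.
\end{enumerate}
For (ii), we applied Lemma~\ref{lem:sep} at scale $rN$ to the walks restarted at the times $0,N,\dots,(r-1)N$. The bound \eqref{eq:except} is exponentially small in $n$. It thus suffices to show that (i), (ii) and $\ell(z)\le xn$ are incompatible for large $k$. Assume all three.

\smallskip
\emph{Comparison with a geodesic.} Let $i$ be good. Conditions (a) and (b) say that $|Y_{iN}h_i|-|Y_{iN}|$ and $|h_iw_i|-|w_i|$ are both at least $|h_i|-2Q$. The average of these two differences is $\pi_z(Y_{iN}h_i)-\pi_z(Y_{iN})$, which is therefore at least $R+1$. Hence
\[
Y_{iN}h_i\in\cC_z(t,T_0)\qquad\text{for all }t\in V_i\coloneqq[\pi_z(Y_{iN}h_i)-1,\ \pi_z(Y_{iN}h_i)]\subset[R,|z|].
\]
If $V_i$ met $V_j$ for distinct $i,j\in\cI$, Lemma~\ref{lem:diam} would give $d(Y_{iN},Y_{jN})\le D(T_0)+2T_0<yN$. So the intervals $V_i$, $i\in\cI$, are disjoint.

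Let $\gamma$ be a geodesic in $G$ from $e$ to $z$. By Lemma~\ref{lem:slow}, its $T$-slow levels have measure at most $Rxn/T\le\eta K$. So all but at most $\eta K$ of these intervals contain a level which is not slow. For such $i$, Lemma~\ref{lem:diam} places $Y_{iN}$ within $D'$ of $\gamma$.

We have found at least $(1-8\eta)K$ indices with this property, and some residue class modulo $r$ contains at least $(1-8\eta)k$ of them. By (ii), at least $(1-9\eta)k$ points within $D'$ of $\gamma$ are pairwise at distance at least $yrN$. Consequently
\[
\ell(z)\ge\bigl((1-9\eta)k-1\bigr)(yrN-2D').
\]
By the choice of $r$, this exceeds $xn=xrNk$ for large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Proposition~\ref{prop:below} and the lower bound of the LDP give $\inf_{(-\infty,x)}\La^*>0$ for all $0<x<\lambda$. The law of large numbers and the upper bound give $\La^*(\lambda)=0$.

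If $\mu$ has no finite exponential moment, then $\La=\infty$ on $(0,\infty)$. So $\La^*$ is non-increasing and vanishes on $[\lambda,\infty)$.

Otherwise $\La(t_0)<\infty$ for some $t_0>0$, and $\La^*(x)\ge t_0x-\La(t_0)$ shows that $\La^*$ is proper. Given $x>\lambda$, choose $n$ with $\E[\ell(Y_n)]<nx$. For small $t>0$, submultiplicativity gives $\La(t)\le\frac1n\log\E[\ee^{t\ell(Y_n)}]<tx$. Hence $\La^*(x)>0$.
\end{proof}

\section{Failure of the LDP on a solvable group}\label{sec:counter}

The group below is a variant of P.~Hall's groups (\cite{Hall}), in which the commutators between translates of generators are prescribed freely. Placing such relations along a lacunary sequence is a familiar way to produce scale-dependent behaviour; see for instance \cite{BZ}.

\subsection{The group}
Let $V$ and $Z$ be the additive groups of finitely supported functions from $\Z$ to $\Z$ and to $\Z^2$, respectively. Write $\one_m$ for the indicator function of $m\in\Z$, and $\sigma$ for the shift $\one_m\mapsto\one_{m+1}$ on both groups. Let $\mathbf e_1,\mathbf e_2$ be the standard basis of $\Z^2$, and $\|\cdot\|$ the maximum norm.

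Put $n_1=10^4$ and $n_{k+1}=n_k^6$. Define $b\colon\Z\to Z$ by
\[
b(2n_k+j)=\mathbf e_1(\one_j-\one_0),\qquad b(5n_k+j)=\mathbf e_2(\one_j-\one_0)\qquad(k\ge1,\ |j|\le n_k),
\]
and by $b=0$ elsewhere. Let $\beta\colon V\times V\to Z$ be the bi-additive map with $\beta(\one_m,\one_{m'})=\sigma^mb(m'-m)$. It commutes with the shift, so
\[
(z,f,g,m)(z',f',g',m')=\bigl(z+\sigma^mz'+\beta(f,\sigma^mg'),\ f+\sigma^mf',\ g+\sigma^mg',\ m+m'\bigr)
\]
is a group law on $H=Z\times V\times V\times\Z$. The normal subgroup $\{m=0\}$ has $Z$ in its centre and is abelian modulo $Z$. Thus $H$ is solvable of derived length at most $3$.

The group $H$ is generated by
\[
\mathsf t=(0,0,0,1),\quad\mathsf x=(0,\one_0,0,0),\quad\mathsf y=(0,0,\one_0,0),\quad\mathsf u(v)=(v\one_0,0,0,0)\quad(v\in\Z^2).
\]
A direct computation gives
\begin{equation}\label{eq:comm}
\mathsf x\,(0,0,g,0)\,\mathsf x^{-1}(0,0,g,0)^{-1}=(\beta(\one_0,g),0,0,0).
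\end{equation}
Let $\Sigma$ consist of the elements $\mathsf u(v)$ with $0<\|v\|\le3$, together with the non-trivial products of at most $1000$ of the letters $\mathsf t^{\pm1},\mathsf x^{\pm1},\mathsf y^{\pm1}$. We call the latter \emph{blocks}. The set $\Sigma$ is finite and symmetric, and generates $H$. Let $\ell_\Sigma$ be its word length, and put
\[
\Sigma_0=\{\mathsf u(\pm\mathbf e_1)\},\qquad\Sigma_1=\{\mathsf u(\pm3\mathbf e_2)\},\qquad\Sigma_2=\Sigma\setminus(\Sigma_0\cup\Sigma_1).
\]

One may picture $\mathsf u(v)$ as depositing a mass $v$ at the current site of $\Z$. A commutator transports mass between sites. At scale $n_k$, all the mass can be deposited at one site and distributed cheaply afterwards. At scale $n_k^5$ this is no longer possible. The next two lemmas make this precise.

\subsection{The word length at two scales}

\begin{lem}\label{lem:short}
Let $n=n_k$ and $s_1,\dots,s_n\in\Sigma$. Suppose that $i$ of these letters lie in $\Sigma_1$, and at most $n/1000$ lie in $\Sigma_2$. Then
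\[
\ell_\Sigma(s_1\cdots s_n)\le\max\{n/3,i\}+\frac{37n}{1000}+3.
\]
\end{lem}

\begin{proof}
Among the letters in $\Sigma_2$, let $j'$ be the number of the form $\mathsf u(v)$ and $j''$ the number of blocks. Move all letters of the form $\mathsf u(v)$, say $\mathsf u(v_1),\mathsf u(v_2),\dots$, to the left. We get $s_1\cdots s_n=(z,0,0,0)\,w$, where $w$ is the product of the blocks and
\[
z=\sum_lv_l\one_{m_l},\qquad|m_l|\le1000j''\le n.
\]
Write $v_l=v_{l,1}\mathbf e_1+v_{l,2}\mathbf e_2$, and put
\[
v=\sum_lv_l,\qquad g=\sum_l\bigl(v_{l,1}\one_{2n+m_l}+v_{l,2}\one_{5n+m_l}\bigr)\in V.
\]
By the definition of $b$, we have $z=v\one_0+\beta(\one_0,g)$.

Since $\|v\|\le\max\{n,3i\}+3j'$, we have $\ell_\Sigma(\mathsf u(v))\le\max\{n/3,i\}+j'+1$. The function $g$ is supported in $[0,6n]$ and $\sum_m|g(m)|\le6n$. So $(0,0,g,0)$ is a product of at most $18n$ letters $\mathsf t^{\pm1},\mathsf y^{\pm1}$. By \eqref{eq:comm}, the element $(\beta(\one_0,g),0,0,0)$ is a product of at most $36n+2$ letters $\mathsf t^{\pm1},\mathsf x^{\pm1},\mathsf y^{\pm1}$. Its $\Sigma$-length is therefore at most $36n/1000+2$. Finally, $\ell_\Sigma(w)\le j''$ and $j'+j''\le n/1000$. Adding the three bounds proves the lemma.
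\end{proof}

\begin{lem}\label{lem:long}
Put $a_k=n_k^5$, $d_k=n_k^4$, $N_k=2a_k+d_k$ and $w_k=\mathsf u(\mathbf e_1)^{a_k}\,\mathsf t^{d_k}\,\mathsf u(3\mathbf e_2)^{a_k}$. Then $\ell_\Sigma(w_k)/N_k\to2/3$.
\end{lem}

\begin{proof}
Using the generator $\mathsf u(3\mathbf e_1)$, we see that $\ell_\Sigma(w_k)\le\frac43a_k+d_k+1$. It remains to prove that $\ell_\Sigma(w_k)\ge\frac43a_k-O(n_k^4)$.

Take a shortest word for $w_k$ in $\Sigma$, and expand each block into at most $1000$ letters $\mathsf t^{\pm1},\mathsf x^{\pm1},\mathsf y^{\pm1}$. The new word has at most $3000n_k^5<n_{k+1}$ letters. Define the \emph{site} of a letter as the last coordinate of the product of the letters preceding it.

The $Z$-coordinate of $w_k$ is $a_k\mathbf e_1\one_0+3a_k\mathbf e_2\one_{d_k}$. By the group law, it is the sum of the following terms:
\begin{itemize}
\item[--] a term $v\one_m$ for each letter $\mathsf u(v)$ at a site $m$;
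\item[--] a term $\pm\sigma^mb(m'-m)$ for each pair formed by a letter $\mathsf x^{\pm1}$ at a site $m$ and a later letter $\mathsf y^{\pm1}$ at a site $m'$.
\end{itemize}
Any two sites differ by less than $n_{k+1}$. So a non-zero term of the second kind has $|m'-m|\le6n_k$, and equals $\pm\mathbf e_\iota(\one_{m+j}-\one_m)$ with $\iota\in\{1,2\}$ and $|j|\le n_k$.

The site of a letter is within $7n_k$ of at most $15n_k$ integers. By averaging, there is $c\in\{0,\dots,d_k-1\}$ such that at most
\[
15n_k\cdot3000n_k^5/d_k=O(n_k^2)
\]
letters have their site within $7n_k$ of $c$.

Now sum the $Z$-coordinate over $(-\infty,c]$, and separately over $(c,\infty)$. The two sums are $a_k\mathbf e_1$ and $3a_k\mathbf e_2$. A term of the second kind contributes to them only if $m$ and $m+j$ lie on different sides of the cut. In that case both of its letters have their site within $7n_k$ of $c$, and each contribution has norm $1$. So these terms contribute $O(n_k^4)$ in total.

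Each letter $\mathsf u(v)$ contributes a vector of norm at most $3$ to exactly one of the two sums. Hence there are at least $a_k/3-O(n_k^4)$ such letters at sites $m\le c$, and at least $a_k-O(n_k^4)$ at sites $m>c$. All of them are letters of the original word.
\end{proof}

\subsection{The simple random walk}
We want $\Sigma_0$, $\Sigma_1$ and $\Sigma_2$ to carry very different weights. A finite direct factor achieves this while keeping the measure uniform.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\Phi=(\Z/2\Z)^{q+30}$, and let $\Phi'\le\Phi$ be a subgroup of order $2^q$. Put
\[
G=H\times\Phi,\qquad S=(\Sigma_0\times\Phi)\cup(\Sigma_1\times\Phi')\cup(\Sigma_2\times\{0\}).
\]
The set $S$ is symmetric and contains $\Sigma\times\{0\}$. Also $(e,\varphi)=(\mathsf u(\mathbf e_1),\varphi)(\mathsf u(-\mathbf e_1),0)$ for every $\varphi\in\Phi$. So $S$ generates $G$, and
\begin{equation}\label{eq:compare}
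\ell_\Sigma(h)\le\ell(h,\varphi)\le\ell_\Sigma(h)+2.
\end{equation}
Let $p_i$ be the probability that a uniform element of $S$ projects into $\Sigma_i$. As $q\to\infty$, we have $p_1\to(2^{30}+1)^{-1}$ and $p_2\to0$. Fix $q$ so that
\[
p_0\ge\tfrac12,\qquad p_1<2^{-25},\qquad p_2\le p_1^{600}.
\]

First let $n=n_k$. Since $37n/1000+5<0.04\,n$, Lemma~\ref{lem:short} and \eqref{eq:compare} show that $\ell(Y_n)>0.64\,n$ can occur in only two ways. Either more than $3n/5$ increments project into $\Sigma_1$, or more than $n/1000$ project into $\Sigma_2$. The probability is therefore at most $2^n\bigl(p_1^{3n/5}+p_2^{n/1000}\bigr)\le2^{n+1}p_1^{3n/5}$. Hence
\begin{equation}\label{eq:low}
\lb\P\bigl(\ell(Y_n)>0.64\,n\bigr)\le\log2+\tfrac35\log p_1.
\end{equation}

Next let $n=N_k$. The projections of the increments spell the word defining $w_k$ with probability at least $(1/4)^{a_k}|S|^{-d_k}(p_1/2)^{a_k}$. By Lemma~\ref{lem:long} and \eqref{eq:compare},
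\begin{equation}\label{eq:high}
\ub\P\bigl(0.65\,n\le\ell(Y_n)\le0.7\,n\bigr)\ge\tfrac12\log(p_1/8).
\end{equation}
Because $p_1<2^{-25}$, the right-hand side of \eqref{eq:high} exceeds that of \eqref{eq:low}. This is the claimed inequality.

Finally, suppose that the weak LDP held with a rate function $I$. For $C=[0.65,0.7]$ and $U=(0.64,\infty)\supset C$, we would have
\[
\ub\mu_n(C)\le-\inf_CI\le-\inf_UI\le\lb\mu_n(U),
\]
contrary to what we have just proved.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:final}

Suppose $\mu$ is finitely supported. Section~\ref{sec:ldp} shows that, on any group, the upper and lower bounds agree at every speed $\La'(t)$. By the G\"artner--Ellis theorem, the LDP can fail only if $\La$ has a point of non-differentiability. Theorem~\ref{thm:main} says that such points do no harm in the presence of cut points, and Theorem~\ref{thm:counter} shows that elsewhere they can. We have not been able to settle the following questions.

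\begin{enumerate}
\item Can the moment assumption be removed from case (B)? By Proposition~\ref{prop:ldp}, it would be enough to prove Proposition~\ref{prop:cone} for arbitrarily many factors at once.
\item Does the conclusion of Theorem~\ref{thm:zero} hold in case (B)?
\item Does the word length of a finitely supported random walk satisfy the LDP on every finitely presented group? The construction in Section~\ref{sec:counter} makes independent choices at infinitely many scales.
\end{enumerate}

\footnotesize
\begin{thebibliography}{99}

\bibitem{Bass}
H.~Bass, \emph{The degree of polynomial growth of finitely generated nilpotent groups}, Proc.~London Math.~Soc. \textbf{25} (1972), 603--614.

\bibitem{BQ}
Y.~Benoist, J.-F.~Quint, \emph{Central limit theorem on hyperbolic groups}, Izv.~Math. \textbf{80} (2016), 3--23.

\bibitem{BMSS}
A.~Boulanger, P.~Mathieu, C.~Sert, A.~Sisto, \emph{Large deviations for random walks on Gromov-hyperbolic spaces}, Ann.~Sci.~\'Ec.~Norm.~Sup\'er. \textbf{56} (2023); arXiv:2008.02709.

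\bibitem{BGT}
E.~Breuillard, B.~Green, T.~Tao, \emph{The structure of approximate groups}, Publ.~Math.~IH\'ES \textbf{116} (2012), 115--221.

\bibitem{BZ}
J.~Brieussel, T.~Zheng, \emph{Speed of random walks, isoperimetry and compression of finitely generated groups}, Ann.~of Math. \textbf{193} (2021), 1--105.

\bibitem{Choi}
I.~Choi, \emph{Random walks and contracting elements I: Deviation inequality and limit laws}, arXiv:2207.06597.

\bibitem{Corso}
E.~Corso, \emph{Large deviations for random walks on free products of finitely generated groups}, Electron.~J.~Probab. \textbf{26} (2021); arXiv:2004.02291.

\bibitem{Corso2}
E.~Corso, \emph{Large deviations for irreducible random walks on relatively hyperbolic groups}, arXiv:2110.14592.

\bibitem{Corso3}
E.~Corso, \emph{Large deviations for random walks generated by countable groups: a unified approach}, arXiv:2610.39033.

\bibitem{DZ}
A.~Dembo, O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, Springer, Berlin, 2010.

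\bibitem{DY}
L.~Ding, W.~Yang, \emph{Growth gaps and exponential genericity in acylindrically hyperbolic groups}, arXiv:2607.25578.

\bibitem{DMS}
C.~Dru\c tu, S.~Mozes, M.~Sapir, \emph{Divergence in lattices in semisimple Lie groups and graphs of groups}, Trans.~Amer.~Math.~Soc. \textbf{362} (2010), 2451--2505.

\bibitem{DS}
C.~Dru\c tu, M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, Topology \textbf{44} (2005), 959--1058.

\bibitem{Gouezel0}
S.~Gou\"ezel, \emph{Local limit theorem for symmetric random walks in Gromov-hyperbolic groups}, J.~Amer.~Math.~Soc. \textbf{27} (2014), 893--928.

\bibitem{Gouezel}
S.~Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis.~J.~Math. \textbf{4} (2022), 635--671.

\bibitem{Hall}
P.~Hall, \emph{Finiteness conditions for soluble groups}, Proc.~London Math.~Soc. \textbf{4} (1954), 419--436.

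\bibitem{KR}
A.~K\"aenm\"aki, H.~Reeve, \emph{Multifractal analysis of Birkhoff averages for typical infinitely generated self-affine sets}, J.~Fractal Geom. \textbf{1} (2014), 83--152.

\bibitem{Kingman}
J.F.C.~Kingman, \emph{The ergodic theory of subadditive stochastic processes}, J.~Roy.~Statist.~Soc.~Ser.~B \textbf{30} (1968), 499--510.

\bibitem{Lalley}
S.P.~Lalley, \emph{Finite range random walk on free groups and homogeneous trees}, Ann.~Probab. \textbf{21} (1993), 2087--2130.

\bibitem{Lanford}
O.E.~Lanford, \emph{Entropy and equilibrium states in classical statistical mechanics}, in Statistical Mechanics and Mathematical Problems, Lecture Notes in Physics \textbf{20}, Springer, Berlin, 1973.

\bibitem{MT}
J.~Maher, G.~Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J.~Reine Angew.~Math. \textbf{742} (2018), 187--239.

\bibitem{MS}
P.~Mathieu, A.~Sisto, \emph{Deviation inequalities for random walks}, Duke Math.~J. \textbf{169} (2020), 961--1036.

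\bibitem{OOS}
A.Yu.~Ol'shanskii, D.V.~Osin, M.V.~Sapir, \emph{Lacunary hyperbolic groups}, Geom.~Topol. \textbf{13} (2009), 2051--2140.

\bibitem{Osin}
D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans.~Amer.~Math.~Soc. \textbf{368} (2016), 851--888.

\bibitem{Serre}
J.-P.~Serre, \emph{Trees}, Springer, Berlin, 1980.

\bibitem{Sert}
C.~Sert, \emph{Large deviation principle for random matrix products}, Ann.~Probab. \textbf{47} (2019), 1335--1377.

\bibitem{Sisto}
A.~Sisto, \emph{Quasi-convexity of hyperbolically embedded subgroups}, Math.~Z. \textbf{283} (2016), 649--658.

\bibitem{Yang}
W.~Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int.~Math.~Res.~Not. (2019), 7259--7323.

\end{thebibliography}
\end{document}
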